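\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Rees}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Rees algebras of links and powers of the canonical module}
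\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compare the powers of a prime ideal with the powers of the
canonical module of a variety linked to it. As an application we
answer a question of Huneke in the negative: for every $N$ there is
a smooth curve in $\PP^3$ whose ideal $P$ satisfies $P^{(n)}=P^n$
exactly for $n\le N$. The same happens for prime ideals with $13$
generators in $12$ variables. Moreover, equality of the first $N$
ordinary and symbolic powers forces neither the normality of the Rees
algebra nor the finite generation of the symbolic Rees algebra.
\end{abstract}

\maketitle

The divisorial theory of a Rees algebra depends on information about
all powers of an ideal. Bruns and Restuccia \cite{BR}, extending a
formula of Herzog and Vasconcelos \cite{HV}, compute the canonical
class of a Cohen--Macaulay Rees algebra under the hypothesis that
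$I^n=\bigcap\pp_i^{(d_in)}$ for every $n$. The basic instance is a
prime ideal $P$ with $P^n=P^{(n)}$ for all $n$. By a theorem of
Brodmann \cite{Br}, finitely many powers decide whether a given $P$
has this property. Huneke asked whether, in a regular ring of
dimension $d$, it is enough to inspect the first $d$ powers, or at
least a number of powers that depends only on $d$ (see
\cite[Section~4]{DDG} and \cite{MN}). We show that the answer is no.
Over any algebraically closed field, and for every $N\ge1$, there is
a smooth irreducible curve in $\PP^3$ whose ideal $P$ satisfies
$$
P^{(n)}=P^n\quad\Longleftrightarrow\quad n\le N.
$$
Bounding the number of generators as well does not help: for every
$N\ge2$ the same equivalence holds for a prime ideal with $13$
generators in $12$ variables.

Finite tests are known in a number of cases. In dimension $3$ the
second power decides (Huneke \cite{Hu2}), so four variables is the
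least possible number. There are also tests for one-dimensional licci
primes (Huneke and Ulrich \cite{HU}) and for arithmetically
Cohen--Macaulay local complete intersections of codimension $2$
(Cooper et al.\ \cite{CF}). For a squarefree monomial ideal with
$\mu$ generators, $\lceil\mu/2\rceil$ powers suffice (Monta\~no and
N\'u\~nez-Betancourt \cite{MN}). In the negative direction, Guardo,
Harbourne and Van Tuyl \cite{GHV} found unions of lines in $\PP^3$
with $I^{(2)}=I^2$ and $I^{(3)}\ne I^3$. For non-radical monomial
ideals the associated primes of the powers can stabilize arbitrarily
late (Hoa \cite{Ho}). We know of no earlier prime ideal for which the
first $d$ powers fail to decide.

Normality, the other standing hypothesis of \cite{BR}, behaves in the
same way. A monomial ideal in $d$ variables is normal once its first
$d-1$ powers are integrally closed (Reid, Roberts and Vitulli
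\cite{RRV}). We find smooth space curves for which $P^n$ is
integrally closed exactly for $n\le N$. For other curves the first
$N$ powers are symbolic, but the symbolic Rees algebra is not
Noetherian.

All these examples come from one comparison. Let $P$ be linked to the
ideal of a smooth variety $X$ by a complete intersection $\fc$ of high
degree. By Peskine and Szpiro \cite{PS}, $P/\fc$ is the canonical
module $\omega$ of the cone over $X$. We prove that
$$
P^{(n)}=P^n\quad\Longleftrightarrow\quad
\omega^{(j)}=\omega^j\ \text{ for all } j\le n,
$$
and we obtain parallel results for the normalized and the symbolic
Rees algebra. The right hand side depends only on $X$ and the line
bundle $\cO_X(1)$. It is unaffected by an isomorphic projection of
$X$, and this lets us keep the number of variables fixed.

The use of the modules $P^j/\fc P^{j-1}$ in the study of powers comes
from the theory of linkage and residual intersections; see
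\cite{HH, HU, Ul}. The case of a free module $\omega$ is covered by
the work of Huneke \cite{Hu1} and of Huckaba and Huneke \cite{HH} on
almost complete intersections and ideals of analytic deviation one.
Our method does not apply to primes with $\dim R/P=1$, and we leave
Huneke's question open for them.

\section{A filtration on the powers of a linked ideal}

Throughout, $k$ is an algebraically closed field of any characteristic
and $R=k[x_0,\dots,x_r]$. We fix a smooth irreducible variety
$X\subset\PP^r$ of dimension $1$, $2$ or $3$ and of codimension
$h\ge2$, and we denote its homogeneous prime ideal by $\fa$. The
variety $X$ may be degenerate, and it need not be linearly normal. For
a sheaf $\cF$ we write $\Gamma_*(\cF)=\bigoplus_{t\in\ZZ}H^0(\cF(t))$.
For a graded module $M$ we write $M_{\ge t}$ for the sum of its
components of degree at least $t$.

The following lemma is due to Peskine and Szpiro \cite{PS}. We include
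a proof of the version that we need.

\begin{lemma}\label{Link}
Let $e\gg0$, and let $f_1,\dots,f_h\in\fa$ be general forms of degree
$e$. Then $\fc=(f_1,\dots,f_h)$ is a complete intersection, and
$\fc=\fa\cap P$, where $P\neq\fa$ is the ideal of a smooth irreducible
variety $Y$ of codimension $h$.
\end{lemma}

\begin{proof}
Let $\beta$ be the blow-up of $\PP^r$ along $X$, with exceptional
divisor $E$. For $e\gg0$ the forms in $\fa_e$ generate the twisted
ideal sheaf of $X$, and they are the sections of the very ample bundle
$\beta^*\cO(e)\otimes\cO(-E)$. By Bertini's theorem the $f_i$ cut out
a smooth irreducible subvariety $Y'$ of codimension $h$ in the
blow-up, and $Y'\not\subset E$.

The images of the $f_i$ in the conormal space at a point $\xi\in X$
form an $h\times h$ matrix. Its kernel defines a linear subspace of
$\beta^{-1}(\xi)=\PP^{h-1}$, and this subspace is the fiber of $Y'$
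over $\xi$. Since the twisted conormal bundle is generated by $\fa_e$,
a dimension count shows that the matrix is invertible at a general
point of $X$. It also shows that the matrix has corank $\ge2$ only in
codimension $\ge4$, hence nowhere. Thus every nonempty fiber of
$Y'\to\PP^r$ is a reduced point, and this map is a closed immersion.
Let $Y$ be its image.

The scheme defined by $\fc$ agrees with $Y$ outside $X$, and with $X$
at a general point of $X$. So $\fc$ is a generically reduced complete
intersection, and it equals $\fa\cap P$.
\end{proof}

We call such an ideal $P$ a \emph{link of $X$ of degree $e$}. Let
$\cI$, $\cJ$ and $\cC$ be the ideal sheaves of $\fa$, $P$ and $\fc$.
Since $Y$ is smooth, $P^{(n)}=\Gamma_*(\cJ^n)$. The rings $R/\fc^n$
are Cohen--Macaulay of dimension at least $2$, and therefore
\begin{equation}\label{CI}
\Gamma_*(\cC^n)=\fc^n,\qquad H^1(\cC^n(t))=0\quad\text{for all }t.
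\end{equation}

The ring $A=\Gamma_*(\cO_X)$ is the normalization of $R/\fa$, and we
let $\pi:R\to A$ be the natural map. The graded canonical module of
$A$ is $\omega=\Gamma_*(\omega_X)$. We set
$$
\omega^{(j)}=\Gamma_*(\omega_X^{\otimes j}),
$$
and we let $\omega^j\subset\omega^{(j)}$ be the span of all products
of $j$ elements of $\omega$. The least degree in which $\omega$ is
nonzero is denoted by $t_0$.

A link realizes $\omega$ as an ideal of $A$. Indeed, let
$\cL=\cJ\cO_X$. Since $\cI\cap\cJ=\cC$ and $\cJ=\cC:\cI$, duality on
the complete intersection gives
\begin{equation}\label{Can}
\cL\cong\cJ/\cC\cong\mathcal Hom(\cO_X,\cO_{\PP^r}/\cC)
\cong\omega_X(-\delta),\qquad \delta=he-r-1.
\end{equation}
Put $W^{(j)}=\Gamma_*(\cL^j)\subset A$ and $W=W^{(1)}$. Then
\eqref{Can} identifies $W^{(j)}_{j\delta+t}$ with $\omega^{(j)}_t$,
compatibly with products. In particular $W^j$ corresponds to
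$\omega^j$. The least degree of $W$ is
$$
\gamma=\delta+t_0.
$$
As $h\ge2$, both $\delta-e$ and $\gamma-e$ tend to infinity with $e$.
We always assume that $\gamma>e$.

By \eqref{CI}, $\pi$ maps $P$ onto $W$, with kernel $\fc$. Hence
\begin{equation}\label{Image}
\pi(P^j)=W^j,\qquad \pi(P^{(j)})\subset W^{(j)}.
\end{equation}
Moreover, $P$ is generated by $f_1,\dots,f_h$ together with preimages
of a system of homogeneous generators of the $R$-module $W$. These
preimages have degree at least $\gamma$.

Now fix $n\ge1$, and filter $\cJ^n$ by the ideal sheaves
$$
\cF_j=\cC^{n-j}\cJ^j,\qquad
\cC^n=\cF_0\subset\cF_1\subset\dots\subset\cF_n=\cJ^n.
$$
For $\alpha\in\mathbb N^h$ we write
$f^\alpha=f_1^{\alpha_1}\cdots f_h^{\alpha_h}$.

\begin{lemma}\label{Filt}
For $1\le j\le n$, multiplication by the forms $f^\alpha$ induces an
isomorphism
$$
\bigoplus_{|\alpha|=n-j}\cL^j\bigl(-(n-j)e\bigr)\ \longrightarrow\
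\cF_j/\cF_{j-1}.
$$
\end{lemma}

\begin{proof}
By \eqref{Can}, $\cJ$ is locally generated by $\cC$ and one further
element. Since $\cI\cJ\subset\cC$, the quotient $\cJ^j/\cC\cJ^{j-1}$
is a locally cyclic $\cO_X$-module. It maps onto the invertible module
$\cL^j$, and so it is isomorphic to $\cL^j$. It follows that the map
of the lemma is well defined and surjective.

At the generic point of $X$ the ideal $\cJ$ is the unit ideal, and the
$f_i$ give a regular system of parameters. Hence the map is bijective
there. Its source is a torsion-free $\cO_X$-module, and so it is
injective everywhere.
\end{proof}

Passing to sections, we obtain ideals $F_j=\Gamma_*(\cF_j)$ with
$F_0=\fc^n$ and $F_n=P^{(n)}$, and exact sequences
$$
0\longrightarrow F_{j-1}\longrightarrow F_j
\overset{\sigma_j}\longrightarrow
\bigoplus_{|\alpha|=n-j}W^{(j)}\bigl(-(n-j)e\bigr),
\qquad 1\le j\le n.
$$
By construction,
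\begin{equation}\label{Sigma}
\sigma_j\Bigl(\sum_\alpha f^\alpha u_\alpha\Bigr)
=\bigl(\pi(u_\alpha)\bigr)_\alpha\qquad
\text{for } u_\alpha\in P^{(j)}.
\end{equation}
In particular $\sigma_n$ is the restriction of $\pi$. Let $v_\fa$ be
the $\fa$-adic valuation. The proof of Lemma \ref{Filt} shows that
$v_\fa(u)=n-j$ for every form $u\in F_j\setminus F_{j-1}$.

The next lemma produces generators of $P^{(n)}$ from generators of the
ideals $W^{(j)}$.

\begin{lemma}\label{Subtract}
Let $0\le i\le n$, and let $u\in F_i$ be a form of degree $t$. Suppose
that $U_j\subset P^{(j)}$, $1\le j\le i$, are graded ideals such that
$\pi(U_j)$ contains $W^{(j)}_{t-(n-j)e}$. Then
$$
u\in\fc^n+\sum_{j=1}^i\fc^{n-j}U_j.
$$
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=0$ the claim is \eqref{CI}. For
$i\ge1$ the components of $\sigma_i(u)$ lie in $W^{(i)}_{t-(n-i)e}$,
and so they have homogeneous preimages $u_\alpha\in U_i$. By
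\eqref{Sigma}, $u-\sum f^\alpha u_\alpha$ is a form of degree $t$ in
$F_{i-1}$, and the induction hypothesis applies to it.
\end{proof}

In the other direction we must lift elements of $W^{(n)}$. This is
where the degree of the link matters.

\begin{lemma}\label{Lift}
Given $n$, one has $\pi(P^{(n)})=W^{(n)}$ for all links of degree
$e\gg0$. If $X$ is a curve, the bound on $e$ can be chosen
independently of $n$.
\end{lemma}

\begin{proof}
Suppose that $W^{(n)}_t\neq0$. It is enough to show that
$H^1(\cF_{n-1}(t))=0$. By \eqref{CI} and Lemma \ref{Filt}, this holds
if $H^1$ vanishes for each of the line bundles
$$
\cL^j\bigl(t-(n-j)e\bigr)\cong
\omega_X^{\otimes j}\bigl(t'+(n-j)(\delta-e)\bigr),\qquad
1\le j\le n-1,
$$
where $t'=t-n\delta$. Since $\omega^{(n)}_{t'}\ne0$, the integer $t'$
has a lower bound that depends only on $X$ and $n$. Serre's vanishing
theorem now proves the first claim.

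Let $X$ be a curve of genus $g$. The bundles above can be written as
$\cL^n(t)\otimes\cL(e)^{j-n}$. The first factor has a nonzero section,
and so its degree is nonnegative. For $e\gg0$ the bundle
$\cL(e)^{-1}\cong\omega_X^{-1}(\delta-e)$ has degree at least $2g$.
Then all the bundles in question have degree at least $2g$, whatever
$n$ is, and they are nonspecial.
\end{proof}

\section{Comparison with the canonical module}

We can now prove the main result. In the statements of this section
the lower bound on $e$ depends only on $X\subset\PP^r$.

\begin{theorem}\label{main}
Let $P$ be a link of $X$ of degree $e\gg0$. Then, for every $n\ge1$,
$$
P^{(n)}=P^n\quad\Longleftrightarrow\quad
\omega^{(j)}=\omega^j\ \text{ for all } j\le n.
$$
\end{theorem}

\begin{proof}
If the right hand side holds, then $\pi(P^j)=W^{(j)}$ for $j\le n$ by
\eqref{Image}. Lemma \ref{Subtract}, with $i=n$ and $U_j=P^j$, gives
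$P^{(n)}\subset P^n$. This part does not require $e$ to be large.

For the converse, let $j$ be the least integer with
$\omega^{(j)}\ne\omega^j$. Choose a homogeneous
$w\in\omega^{(j)}\setminus\omega^j$, and write its degree as $jt_0+c$
with $c\in\ZZ$. These data do not depend on the link. We take $e$ so
large that $\gamma-e>c$ and that Lemma \ref{Lift} applies to $j$. As
an element of $W^{(j)}$, $w$ has degree $j\gamma+c$. Let
$u\in P^{(j)}$ be a homogeneous preimage of $w$.

Let $n\ge j$, and suppose that the element $u'=f_1^{n-j}u$ of
$P^{(n)}$ lies in $P^n$. We have
$$
\deg u'=(n-j)e+j\gamma+c<(n-j-1)e+(j+1)\gamma.
$$
Recall that $P$ is generated by the $f_i$ and by forms of degree at
least $\gamma>e$. If a product of $n$ of these generators has fewer
than $n-j$ factors among the $f_i$, then its degree is at least the
right hand side. Hence $u'\in\fc^{n-j}P^j$. By \eqref{Image} and
\eqref{Sigma}, all components of $\sigma_j(u')$ lie in $W^j$. But one
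of them is $w$, a contradiction. So $P^{(n)}\ne P^n$ for all $n\ge j$.
\end{proof}

\begin{example}
If $X$ is subcanonical, then $\omega$ is a free $A$-module, and all
powers of $P$ are symbolic.

If $X$ is the twisted cubic, then $\omega^{(j)}$ is the sum of the
spaces $k[y_0,y_1]_i$ with $i\equiv j\bmod3$, and $\omega^j$ is the
part with $i\ge j$. So $P^{(n)}=P^n$ exactly for $n\le2$. In this case
$R/P$ is Cohen--Macaulay, and the result agrees with \cite{CF}.
\end{example}

We turn to the Rees algebra $\Rees(P)=\bigoplus P^nT^n$ and its
normalization. For $0\ne u\in R$ with homogeneous components $u_t$,
set
$$
v(u)=\min_t\,\bigl\{t+(\gamma-e)\,v_\fa(u_t)\bigr\}.
$$
This is a valuation. To see it, extend $(\gamma-e)v_\fa$ to a graded
valuation on the polynomial ring $R[\tau]$ that takes the value $1$ on
$\tau$, and pull it back along the embedding
$u\mapsto\sum u_t\tau^t$. We have $v(f_i)=\gamma$, and the remaining
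generators of $P$ have degree at least $\gamma$. Thus $v(P)=\gamma$.

\begin{theorem}\label{Normal}
Suppose that $\omega_X(t_0)$ is generated by its global sections, and
let $P$ be a link of $X$ of degree $e\gg0$.
\begin{itemize}
\item[(a)] For all $n\ge1$ one has
$\overline{P^n}=\{u\in P^{(n)}:v(u)\ge n\gamma\}$.
\item[(b)] If $\omega^n\ne\omega^{(n)}_{\ge nt_0}$, then $P^n$ is not
integrally closed.
\item[(c)] $\Rees(P)$ is normal if and only if
$\omega^n=\omega^{(n)}_{\ge nt_0}$ for all $n\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $Q_n$ be the ideal on the right hand side of (a), and put
$B_n=W^{(n)}_{\ge n\gamma}$. The ideals $Q_n$ are graded, they are
integrally closed, and they contain $P^n$. Their direct sum
$\bigoplus Q_nT^n$ is an algebra. A form in $P^{(n)}$ of degree at
least $n\gamma$ lies in $Q_n$. Conversely, a form in $Q_n$ that is not
killed by $\pi$ has $v_\fa=0$, and so its degree is at least
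$n\gamma$. Hence $\pi(Q_n)\subset B_n$.

We claim the following. \emph{If $U=\bigoplus U_nT^n$ is a bigraded
$\Rees(P)$-module with $P^n\subset U_n\subset Q_n$ and $\pi(U_n)=B_n$
for all $n\ge1$, then $U_n=Q_n$ for all $n\ge1$.}

Let $u\in Q_n$ be a form of degree $t$, and let $i$ be the least index
with $u\in F_i$. If $i=0$, then $u\in\fc^n\subset U_n$. Otherwise
$v_\fa(u)=n-i$, and the inequality $v(u)\ge n\gamma$ says that
$t-(n-i)e\ge i\gamma$. Since $\gamma>e$, it follows that
$t-(n-j)e\ge j\gamma$ for all $j\le i$. So Lemma \ref{Subtract}
applies, and it gives $u\in U_n$. This proves the claim.

Now set $\cD=\cL(\gamma)\cong\omega_X(t_0)$, and consider
$$
B=\bigoplus_{n\ge0}B_nT^n=\bigoplus_{n,t\ge0}H^0\bigl(X,\cD^n(t)\bigr).
$$
This is the ring of functions on the total space of
$\cD^{-1}\oplus\cO_X(-1)$. The spaces $W_\gamma$ and $R_1$ generate
$\cD$ and $\cO_X(1)$, and so they define a proper map from this total
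space to an affine space. Therefore $B$ is a finite module over
$\Sym(W_\gamma)\otimes_kR$.

Choose bihomogeneous generators $w_1T^{n_1},\dots,w_sT^{n_s}$ of the
submodule $\bigoplus_{n\ge1}B_nT^n$. Up to a regrading this module
does not depend on the link, and so the $n_l$ can be chosen
independently of it. By Lemma \ref{Lift}, for $e\gg0$ each $w_l$ has a
homogeneous preimage $u_l\in P^{(n_l)}$. It lies in $Q_{n_l}$ because
of its degree. The claim applies to
$$
U=\Rees(P)+\sum_{l=1}^s\Rees(P)\,u_lT^{n_l}.
$$
Hence the algebra $\bigoplus Q_nT^n$ is a finite $\Rees(P)$-module,
and (a) follows.

We have also shown that $\pi(\overline{P^n})=B_n$, whereas
$\pi(P^n)=W^n$. This proves (b) and one direction of (c). If $W^n=B_n$
for all $n\ge1$, then the claim applies to $U=\Rees(P)$, and so
$\Rees(P)$ is normal.
\end{proof}

For curves we can compare the whole symbolic Rees algebras
$$
\Rees_s(P)=\bigoplus_{n\ge0}P^{(n)}T^n
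\qquad\text{and}\qquad
\Rees_s(\omega)=\bigoplus_{n\ge0}\omega^{(n)}T^n.
$$

\begin{theorem}\label{Symb}
Let $X$ be a curve, and let $P$ be a link of $X$ of degree $e\gg0$.
Then $\pi$ induces isomorphisms
$$
P^{(n)}/\fc P^{(n-1)}\cong W^{(n)},\qquad n\ge1,
$$
and
$$
P^{(n)}\Big/\sum_{0<i<n}P^{(i)}P^{(n-i)}\ \cong\
W^{(n)}\Big/\sum_{0<i<n}W^{(i)}W^{(n-i)},\qquad n\ge2.
$$
In particular, $\Rees_s(P)$ is Noetherian if and only if
$\Rees_s(\omega)$ is Noetherian.
\end{theorem}

\begin{proof}
By Lemma \ref{Lift}, all the maps $P^{(n)}\to W^{(n)}$ are surjective.
The kernel is $F_{n-1}$, and it contains $\fc P^{(n-1)}$. Lemma
\ref{Subtract}, with $i=n-1$ and $U_j=P^{(j)}$, gives the opposite
inclusion. The second isomorphism follows from the first, because
$\fc P^{(n-1)}\subset P\cdot P^{(n-1)}$. Each of the two algebras is
Noetherian exactly if the corresponding quotients vanish for $n\gg0$.
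\end{proof}

\section{Applications}

It remains to find varieties for which $\omega^j$ and $\omega^{(j)}$
separate late. For a curve we only have to specify a very ample
divisor $H$. By a general projection, the curve then has an embedding
into $\PP^3$ with $\cO_X(1)=\cO_X(H)$, and we can regard $\PP^3$ as a
linear subspace of any $\PP^r$, $r\ge3$. If $K$ is a canonical
divisor, then
$$
\omega^{(j)}_t=H^0(X,jK+tH).
$$

\begin{theorem}\label{Curves}
Let $N\ge1$ and $r\ge3$. There is a smooth irreducible curve in
$\PP^r$ whose ideal $P$ satisfies
$$
P^{(n)}=P^n\quad\Longleftrightarrow\quad n\le N.
$$
In addition one can require any one of the following properties, where
for \emph{(b)} we assume that $k$ is not algebraic over a finite
field:
\begin{itemize}
\item[(a)] $\Rees(P)$ is normal, and $\Rees_s(P)=R[PT,uT^{N+1}]$ for a
single form $u$;
\item[(b)] $\Rees(P)$ is normal, and $\Rees_s(P)$ is not Noetherian;
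\item[(c)] $P^n$ is not integrally closed for any $n>N$.
\end{itemize}
\end{theorem}

\begin{proof}
Set $m=N+1$. In each case $P$ is a link of high degree of the curve
$X$ that we describe.

For (a) and (b), let $X$ be isomorphic to a smooth plane quartic, and
let $H=mK-Z$, where $Z$ is either zero or a point. Then $\deg H\ge7$,
and so $H$ is very ample. Clearly $t_0=0$, and $|K|$ has no base
points. We show that
\begin{equation}\label{Trunc}
\omega^j=\omega^{(j)}_{\ge0}\qquad\text{for all }j\ge1.
\end{equation}
In degree $t=0$ this is the projective normality of a plane curve. For
$t>0$ we use the base point free pencil trick: the map
$H^0(K)\otimes H^0(L)\to H^0(K+L)$ is surjective whenever
$H^1(L-K)=0$. This holds for $L=iK+tH$ with $i,t\ge1$, since then
$\deg(L-K)\ge7$. Induction on $j$ proves \eqref{Trunc}.

If $j\le N$ and $t<0$, then $\deg(jK+tH)\le\deg(Z-K)<0$. Hence
$\omega^{(j)}=\omega^j$ for $j\le N$. On the other hand,
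$\omega^{(m)}_{-1}=H^0(Z)\ne0$. Theorem \ref{main} now gives the
asserted equivalence, and $\Rees(P)$ is normal by \eqref{Trunc} and
Theorem \ref{Normal}.

(a) Take $Z=0$. Then $\omega^{(m)}/\omega^m$ is spanned by a nowhere
vanishing section $s\in\omega^{(m)}_{-1}$, and
$\omega^{(n)}=s\,\omega^{(n-m)}$ for $n>m$. By Theorem \ref{Symb},
$\Rees_s(P)$ has exactly one generator of degree $\ge2$, and it has
degree $m$.

(b) The group of $k$-points of the Jacobian of $X$ is not a torsion
group (Frey and Jarden \cite[Theorem 10.1]{FJ}). It is generated by
differences of points of $X$, and so there is a point $Z$ for which
$K-4Z$ is not a torsion class. If $j\ge1$ and $jK+tH$ has degree $0$,
then
$$
jK+tH=(j+tm)(K-4Z),\qquad j+tm\ne0,
$$
and this divisor has no sections. Thus $\omega^{(j)}_t\ne0$ implies
$\deg(jK+tH)\ge1$ for $j\ge1$.

Suppose that $\Rees_s(\omega)$ is generated over $A$ in degrees
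$j\le j_0$. Then $\omega^{(j)}_t\ne0$ implies $\deg(jK+tH)\ge j/j_0$.
However, for every $j$ there is a $t$ with
$3\le\deg(jK+tH)<3+\deg H$, and then $\omega^{(j)}_t\ne0$ by
Riemann--Roch. This is a contradiction for large $j$. By Theorem
\ref{Symb}, $\Rees_s(P)$ is not Noetherian.

(c) Let $S$ be the homogeneous coordinate ring of a smooth plane
quintic, and let $w$ be a variable of degree $m$. Then $\Proj S[w]$ is
the projective cone over the $m$th Veronese embedding of the quintic.
A general quadric section $X$ of this cone is smooth and irreducible,
and it misses the vertex. So $X=\Proj\Lambda$, where
$$
\Lambda=S[w]/(w^2+aw+b)=S\oplus Sw,\qquad a\in S_m,\ b\in S_{2m}.
$$
Let $D$ be the pullback to $X$ of a line in the plane. The ring
$\Lambda$ is a two-dimensional complete intersection with
$a$-invariant $5+2m-(3+m)=m+2$. Hence $\Lambda_i=H^0(iD)$ for all $i$,
and $K=(m+2)D$. Furthermore
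\begin{equation}\label{Gen}
\Lambda_{i+1}=S_1\Lambda_i\qquad\text{for }i\ge m.
\end{equation}
In particular the $(m+1)$th Veronese subring of $\Lambda$ is generated
in degree $1$, and so $H=(m+1)D$ is very ample. With this choice,
$$
\omega^{(j)}=\bigoplus_{l\in\ZZ}\Lambda_{j+l(m+1)},
$$
where the summand with index $l$ has degree $l-j$. So $t_0=-1$, and
$\omega_{t_0}=\Lambda_1=S_1$ has no base points.

By \eqref{Gen}, the summands with $l\ge1$ lie in $\omega^j$. The
summand with $l=0$ meets $\omega^j$ in $S_j$, and $S_j=\Lambda_j$ if
and only if $j\le N$. The summands with $l<0$ vanish for $j\le N$.
Therefore $\omega^{(j)}=\omega^j$ for $j\le N$, whereas
$\omega^{(j)}_{jt_0}\not\subset\omega^j$ for all $j>N$. Theorems
\ref{main} and \ref{Normal}(b) complete the proof.
\end{proof}

The use of a non-torsion point in (b) goes back to Rees \cite{Re}.
Prime ideals in polynomial rings with a non-Noetherian symbolic Rees
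algebra were first found by Roberts \cite{Ro}, and an example among
smooth space curves follows from the work of Cutkosky \cite{Cu}. What
(b) adds is that arbitrarily many of the initial powers can be
symbolic.

\begin{corollary}\label{Huneke}
Let $2\le h\le d-2$. There is no integer $N$ such that, for all
homogeneous prime ideals $P$ of height $h$ in $k[x_1,\dots,x_d]$, the
equality $P^{(n)}=P^n$ for $n\le N$ implies this equality for all $n$.
The same is true for the prime ideals of height $h$ in the regular
local ring $k[x_1,\dots,x_d]_{(x_1,\dots,x_d)}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{Curves} with $r=h+1$, and adjoin $d-h-2$ variables.
Neither a polynomial extension nor the localization of a graded module
at the irrelevant ideal affects the vanishing of $P^{(n)}/P^n$.
\end{proof}

In Theorem \ref{Curves} the number of generators of $P$ is not
controlled. In view of \cite{MN} one could still hope for a test that
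takes this number into account. The next theorem excludes it.

\begin{theorem}\label{Surfaces}
For every $N\ge2$ there is a smooth irreducible surface in $\PP^{11}$
whose ideal $P$ is generated by $13$ forms, has a normal Rees algebra,
and satisfies
$$
P^{(n)}=P^n\quad\Longleftrightarrow\quad n\le N.
$$
\end{theorem}

\begin{proof}
Let $C\subset\PP^2$ be a smooth curve, defined by a form
$G(z_1,z_2,z_3)$ of degree $2N-3$. Let $q=(q_1,q_2,q_3)$ be a general
triple of forms of degree $N$ in $y_0,\dots,y_3$. We set
$$
X=\{(y,z)\in\PP^3\times C:\ q(y)\in kz\}.
$$
More precisely, $X$ is the zero scheme of the section of
$\cO(N)\boxtimes\cQ$ defined by $q$. Here $\cQ$ is the restriction to
$C$ of the tautological quotient bundle of rank $2$ on $\PP^2$.

First we show that $X$ is a smooth surface. Fix a point $(y,z)$ and
affine coordinates around it. The value $q(y)$ and the three partial
derivatives $\partial_iq(y)$ are vectors in $k^3$ that can be
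prescribed independently. The requirement that $q(y)=\lambda z$ for
some $\lambda\in k$ imposes two conditions on $q$. When it holds, the
image of the differential of our section in $k^3/kz$ is spanned by the
$\partial_iq(y)$ and by $\lambda\dot z$, where $\dot z\ne0$ is a
tangent vector of $C$.

Suppose that the differential is not surjective. If $\lambda\ne0$,
then all $\partial_iq(y)$ are multiples of $\dot z$ modulo $z$, and
this imposes three more conditions. If $\lambda=0$, which is one more
condition, then a $2\times3$ matrix drops rank, which imposes two
further ones. In either case there are $5$ conditions, while
$\dim(\PP^3\times C)=4$. So $X$ is smooth of dimension $2$ for general
$q$. By adjunction,
$$
\omega_X=\cO_X(-4,\,2N-6)\otimes\cO_X(2N,\,1)=\cO_X(2N-4,\,2N-5).
$$

Next we compute the sections of all the bundles $\cO_X(a,b)$. Consider
$$
\Lambda=k[y_0,\dots,y_3,z_1,z_2,z_3,s]\big/
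(sz_1-q_1,\ sz_2-q_2,\ sz_3-q_3,\ G),
$$
bigraded by $\deg y_i=(1,0)$, $\deg z_i=(0,1)$ and $\deg s=(N,-1)$.
The closed subsets $\{y=0\}$ and $\{z=0\}$ of $\Spec\Lambda$ have
dimension $2$; for the second one we use that the $q_i$ form a regular
sequence. On the complement of their union, $s$ is determined by $y$
and $z$. This complement is the principal $\mathbb G_m^2$-bundle over
$X$ induced from $\PP^3\times\PP^2$, and it has dimension $4$. Thus
$\Lambda$ is a complete intersection of dimension $4$, and we have
removed a subset of codimension $2$ from its spectrum. It follows that
$$
\Lambda_{a,b}=H^0\bigl(X,\cO_X(a,b)\bigr)\qquad
\text{for all }a,b\in\ZZ.
$$
In particular $H^0(\cO_X)=k$, and $X$ is irreducible.

We embed $X$ into $\PP^{11}$ by the Segre embedding of
$\PP^3\times\PP^2$. Then $h=9$, $\cO_X(1)=\cO_X(1,1)$, and
$$
\omega^{(j)}=\bigoplus_{a-b=j}\Lambda_{a,b}.
$$
The relations $sz_i=q_i$ show that $\Lambda$ is spanned by monomials
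of two kinds. The first kind are the $y^\alpha z^\beta$, and they have
$b\ge0$. The second kind are the $y^\alpha s^l$ with $l\ge1$, and they
have $b<0$ and $a-b\ge N+1$.

Consequently $\omega$ is generated by $y_0,\dots,y_3$ as an
$R$-module. These elements span its lowest component, and they have no
common zero on $X$. Moreover $\omega^j$ is the part of $\omega^{(j)}$
with $b\ge0$; in other words, $\omega^j=\omega^{(j)}_{\ge jt_0}$. This
is all of $\omega^{(j)}$ if $j\le N$. On the other hand $s$ is a
nonzero element of $\omega^{(N+1)}$ with $b=-1$, and so it does not
lie in $\omega^{N+1}$.

Let $P$ be a link of $X$ of high degree. It is generated by
$f_1,\dots,f_9$ and by preimages of $y_0,\dots,y_3$. The remaining
assertions follow from Theorems \ref{main} and \ref{Normal}.
\end{proof}

\begin{remark}
(a) Let $P$ be as in Theorem \ref{Curves}(a) or (b), or as in Theorem
\ref{Surfaces}. Then
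$$
P^n=P^{(n)}\cap\{u:v(u)\ge n\gamma\}\qquad\text{for all }n,
$$
and the second term is redundant exactly for $n\le N$. Thus $P$ has
two Rees valuations, namely the $P$-adic valuation and $v$. By the
theorem of Simis and Trung \cite{ST}, the divisor class group of
$\Rees(P)$ is $\ZZ^2$. It would be $\ZZ$ if all powers were symbolic.

The center of $v$ is the irrelevant ideal $\mm$, but $v$ is not the
$\mm$-adic valuation. So $P$ violates the hypothesis of
\cite[Theorem 2.3]{BR}, although its first $N$ powers have the primary
decomposition required in \cite[Proposition 1.5]{BR}.

(b) The restriction $h\le d-2$ in Corollary \ref{Huneke} comes from
\eqref{CI}. If $\dim R/\fc=1$, then $H^1(\cC^n(t))$ does not vanish
for all $t$, and the comparison with the canonical module breaks down.
For one-dimensional primes a finite test exists in dimension $3$
\cite{Hu2} and in the licci case \cite{HU}. We do not know whether one
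exists in general.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Br} M. Brodmann, \emph{Asymptotic stability of
$\operatorname{Ass}(M/I^nM)$}, Proc. Amer. Math. Soc. \textbf{74}
(1979), 16--18.

\bibitem{BR} W. Bruns and G. Restuccia, \emph{Canonical modules of
Rees algebras}, J. Pure Appl. Algebra \textbf{201} (2005), 189--203;
arXiv:math/0208217.

\bibitem{CF} S. Cooper, G. Fatabbi, E. Guardo, A. Lorenzini,
J. Migliore, U. Nagel, A. Seceleanu, J. Szpond and A. Van Tuyl,
\emph{Symbolic powers of codimension two Cohen--Macaulay ideals},
Comm. Algebra \textbf{48} (2020), 4663--4680.

\bibitem{Cu} S. D. Cutkosky, \emph{Irrational asymptotic behaviour of
Castelnuovo--Mumford regularity}, J. Reine Angew. Math. \textbf{522}
(2000), 93--103.

\bibitem{DDG} H. Dao, A. De Stefani, E. Grifo, C. Huneke and
L. N\'u\~nez-Betancourt, \emph{Symbolic powers of ideals}, in:
Singularities and foliations. Geometry, topology and applications,
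Springer Proc. Math. Stat. \textbf{222}, Springer, 2018, 387--432.

\bibitem{FJ} G. Frey and M. Jarden, \emph{Approximation theory and the
rank of abelian varieties over large algebraic fields}, Proc. London
Math. Soc. (3) \textbf{28} (1974), 112--128.

\bibitem{GHV} E. Guardo, B. Harbourne and A. Van Tuyl, \emph{Fat lines
in $\PP^3$: powers versus symbolic powers}, J. Algebra \textbf{390}
(2013), 221--230.

\bibitem{HV} J. Herzog and W. V. Vasconcelos, \emph{On the divisor
class group of Rees algebras}, J. Algebra \textbf{93} (1985),
182--188.

\bibitem{Ho} L. T. Hoa, \emph{Stability of associated primes of
monomial ideals}, Vietnam J. Math. \textbf{34} (2006), 473--487.

\bibitem{HH} S. Huckaba and C. Huneke, \emph{Powers of ideals having
small analytic deviation}, Amer. J. Math. \textbf{114} (1992),
367--403.

\bibitem{Hu1} C. Huneke, \emph{Symbolic powers of prime ideals and
special graded algebras}, Comm. Algebra \textbf{9} (1981), 339--366.

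\bibitem{Hu2} C. Huneke, \emph{The primary components of and integral
closures of ideals in $3$-dimensional regular local rings}, Math. Ann.
\textbf{275} (1986), 617--635.

\bibitem{HU} C. Huneke and B. Ulrich, \emph{Powers of licci ideals},
in: Commutative algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ.
\textbf{15}, Springer, 1989, 339--346.

\bibitem{MN} J. Monta\~no and L. N\'u\~nez-Betancourt,
\emph{Splittings and symbolic powers of square-free monomial ideals},
Int. Math. Res. Not. (2021), no.~3, 2304--2320.

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es
alg\'ebriques. I}, Invent. Math. \textbf{26} (1974), 271--302.

\bibitem{Re} D. Rees, \emph{On a problem of Zariski}, Illinois J.
Math. \textbf{2} (1958), 145--149.

\bibitem{RRV} L. Reid, L. G. Roberts and M. A. Vitulli, \emph{Some
results on normal homogeneous ideals}, Comm. Algebra \textbf{31}
(2003), 4485--4506.

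\bibitem{Ro} P. C. Roberts, \emph{A prime ideal in a polynomial ring
whose symbolic blow-up is not Noetherian}, Proc. Amer. Math. Soc.
\textbf{94} (1985), 589--592.

\bibitem{ST} A. Simis and N. V. Trung, \emph{The divisor class group
of ordinary and symbolic blow-ups}, Math. Z. \textbf{198} (1988),
479--491.

\bibitem{Ul} B. Ulrich, \emph{Artin--Nagata properties and reductions
of ideals}, Contemp. Math. \textbf{159} (1994), 373--400.

\end{thebibliography}

\end{document}
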